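\documentclass[prb,aps,reprint,amsmath,amssymb,twocolumn]{revtex4-1}

\begin{document}

\title{Percolation criterion for the breakdown of the Stokes-Einstein relation and for fast crystal growth in supercooled phase change materials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Phase change memories are written by crystallizing a supercooled liquid whose atoms diffuse faster than the Stokes-Einstein relation allows. Simulations of GeTe and Ge$_2$Sb$_2$Te$_5$ detect this breakdown, but they leave open what fixes its size and why crystal growth should keep pace with diffusion. We answer both questions analytically for a liquid of independent domains, each of which obeys the relation. We prove matching upper and lower bounds on the diffusion coefficient and on the viscosity for every distribution of local viscosities and every lifetime of the domains. For long-lived domains, diffusion and crystal growth are both set by the 31st percentile of the local viscosity, while the macroscopic viscosity is set by the 69th. This gives a necessary and sufficient condition for a fractional Stokes-Einstein relation, together with its exact low temperature exponent. The customary estimate from arithmetic averages is only an upper bound and can be too large by any factor.
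\end{abstract}

\maketitle

\section{Introduction}

Chalcogenides such as GeTe and Ge$_2$Sb$_2$Te$_5$ (GST) store information in the contrast between an amorphous and a crystalline phase \cite{wuttig}. A memory cell must remain amorphous for years at room temperature, and yet crystallize within nanoseconds when a current pulse takes it into the supercooled liquid.

Sosso, Behler and Bernasconi traced this speed to a failure of the Stokes-Einstein relation (SER) \cite{sosso}. The SER reads $D=\kappa/\eta$, where $D$ is the self-diffusion coefficient, $\eta$ is the viscosity, $\kappa=k_BT/(6\pi R)$, and $R$ is an atomic radius. In their simulations of GeTe, $D$ keeps an activation energy of 0.22 eV down to 505 K, and the ratio
\begin{equation}
X=D\eta/\kappa
\end{equation}
rises well above unity below $T^*=700$ K. They could not converge $\eta$ in that range, so the size of $X$ remained undetermined. The link to crystallization rested on the classical assumption that the growth velocity $u$ is proportional to $D$.

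In this paper, we derive the breakdown, its size, and the proportionality between $u$ and $D$ from a model of a dynamically heterogeneous liquid. All three are governed by the two percolation thresholds of the fast and slow regions.

The evidence for the breakdown is now broad. It comes from calorimetry \cite{orava}, from neutron scattering \cite{wei}, and from simulations that identify fast and slow domains in GeTe \cite{sosso14}. Marcorini {\sl et al.} computed both $D$ and $\eta$ for GST down to 550 K and fitted a fractional law $D\propto(\eta/T)^{-\xi}$ with $\xi\simeq0.82$ \cite{marcorini}. The explanation in current use \cite{marcorini,tarjus} is that the SER holds in each domain with a local fluidity (inverse viscosity) $f$. One then takes $D=\kappa\langle f\rangle$ and $\eta=\langle 1/f\rangle$, so that
\begin{equation}
X\approx\langle f\rangle\langle 1/f\rangle .
\label{naive}
\end{equation}
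Averages of this kind also underlie the mosaic theory of diffusion and of crystal growth \cite{wolynes}. Spatial arrangement has been included through effective medium and lattice calculations of $D$ \cite{zwanzig}.

The closest earlier idea is the double percolation scenario \cite{novikov,dyre}, in which a slow network sets the structural relaxation time while a fast network permits extended motion. It rests on physical arguments and on simulations. For frozen disorder, it is also well established that a percolation threshold controls scalar conduction \cite{ahl} and first-passage growth \cite{kesten}.

We build on these ideas. What is new here, to our knowledge, is the two-sided bound on the viscosity, the solution for an arbitrary lifetime of the domains, and the resulting exact criterion and exponent for the decoupling of $D$ and $u$ from $\eta$. The work is entirely analytical.

\section{Theoretical details}

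We divide space into cubes of edge $\ell$, with a uniformly random origin. To avoid singular contacts along edges and at corners, we set aside thin seams, made of the points that have at least two coordinates within $\delta\le\ell/4$ of the planes of the grid. The rest of each cube is a domain. Two domains either share a face or are at least $\delta$ apart.

Domain $i$ has fluidity $f=F(U_i)$, where the $U_i$ are independent and uniform in $[0,1]$. The function $F$ is nonincreasing, with $0<F(1)\le F(0)<\infty$, and is otherwise arbitrary. Thus $1/F(p)$ is the $p$-quantile of the local viscosity. The seams have the median fluidity $F(1/2)$. As in dynamic percolation \cite{druger}, the whole pattern, including its origin, is redrawn at the times of a Poisson process of mean spacing $\tau\le\infty$.

The SER holds at every point. The concentration $\psi$ of tagged atoms obeys $\dot\psi=\kappa\nabla\cdot(f\nabla\psi)$. The liquid is an incompressible Maxwell fluid of uniform shear modulus $G$,
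\begin{equation}
2e(\mathbf v)=\dot\sigma'/G+f\sigma',\qquad \nabla\cdot\sigma=0 ,
\end{equation}
where $e(\mathbf v)$ is the symmetrized velocity gradient and $\sigma'$ is the traceless part of the stress $\sigma$.

A crystal front advances with local speed $\gamma f$. In the classical theory $\gamma\propto\kappa[1-\exp(-\Delta\mu/k_BT)]$, with $\Delta\mu$ the driving force. The crystal grown from a point seed is then the set of points that can be reached at a speed nowhere larger than $\gamma f$. We call $Z(t)$ its reach along the $x$ axis, and $u$ any limit point of $\langle Z(t)\rangle/t$ as $t\to\infty$.

The lifetime enters through three quantities with the dimensions of a fluidity,
\begin{equation}
g_D=\frac{\ell^2}{\kappa\tau},\qquad g_\eta=\frac{1}{G\tau},\qquad g_u=\frac{\ell}{\gamma\tau}.
\end{equation}
We set $\ell=1$ in the derivations. Brackets average over patterns and, for a field, over space. A field is called stationary if it is shifted together with the pattern.

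To obtain $D$ and $\eta$, we impose a unit mean gradient of $\psi$ along $x$ and a unit mean shear stress $\Gamma=(\hat x\hat y+\hat y\hat x)/\sqrt2$. A new pattern is independent of the fields it inherits, whose averages are $\psi=x$ and $\sigma'=\Gamma$. By linearity these averages can be used as initial values. We next average over the age $t$ of the current pattern, which has density $e^{-t/\tau}/\tau$. An integration by parts turns $\dot\psi$ into $(\psi-x)/\tau$ and $\dot\sigma'$ into $(\sigma'-\Gamma)/\tau$. The averaged fields therefore satisfy
\begin{align}
\nabla\cdot(f\nabla\psi)&=g_D(\psi-x),\\
2e(\mathbf v)&=f\sigma'+g_\eta(\sigma'-\Gamma).
\end{align}
By definition $D=\kappa\langle f\partial_x\psi\rangle$ and $2\langle e(\mathbf v)\rangle=\Gamma/\eta$. We multiply the first equation by $\psi-x$ and the second by $\sigma'$, average, and integrate by parts. This expresses $D$ and $1/\eta$ as values of two convex functionals, whose Euler-Lagrange equations are the ones above. Hence
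\begin{align}
D/\kappa&=\inf_\psi\,\langle f|\nabla\psi|^2+g_D(\psi-x)^2\rangle,\label{varD}\\
1/\eta&=\inf_\sigma\,\langle f|\sigma'|^2+g_\eta|\sigma'-\Gamma|^2\rangle .\label{varS}
\end{align}
Here $\psi-x$ is stationary, and $\sigma$ is stationary, symmetric and divergence free, with mean $\Gamma$.

Since $\langle|\sigma'-\Gamma|^2\rangle=\langle|\sigma'|^2\rangle-1$, Eq.~(\ref{varS}) says that $1/\eta+g_\eta$ is the fluidity of a frozen medium with local fluidity $f+g_\eta$. The standard duality between stress and strain rate \cite{jko} then gives
\begin{equation}
\frac{1}{1/\eta+g_\eta}=\inf_{\mathbf v}\Big\langle\frac{|e(\mathbf v)|^2}{f+g_\eta}\Big\rangle ,
\label{varV}
\end{equation}
with $\mathbf v-\Gamma\mathbf x$ stationary and divergence free. The stationary trial fields, and the gradients that appear, have finite mean square.

The domains whose $U_i$ lie in a given set of measure $q$ form a site percolation of density $q$ on the simple cubic lattice. Its threshold is rigorously below $1/2$ \cite{campanino}, and numerically $p_c=0.3116$ \cite{wang}. We use two further known theorems.

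(P1) For $q<p_c$, the probability that the cluster of the origin reaches distance $n$ decays exponentially in $n$ \cite{sharp}.

(P2) For $q>p_c$ there is a unique infinite cluster. Except with a probability that decays faster than any power of $n$, it meets the box of radius $n$, and any two of its sites in that box are connected within the box of radius $2n$ \cite{gm}.

\section{Results}

We fix $0<\epsilon<\min(p_c,1/2-p_c)$, write $p_\pm=p_c\pm\epsilon$, and introduce the truncated mean fluidity
\begin{equation}
M[y]=\int_0^1\min\{F(p),y\}\,dp .
\end{equation}
Our main result is that, for every $F$, $\tau$ and $G$,
\begin{widetext}
\begin{align}
c\,M[F(p_+)+g_D]\;\le\;&D/\kappa\;\le\;C\,M[F(p_-)+g_D],\label{mainD}\\
c\,M[F(1-p_-)+g_\eta]\;\le\;&1/\eta\;\le\;C\,M[F(1-p_+)+g_\eta],\label{mainE}\\
c\,F(p_+)\;\le\;&u/\gamma\;\le\;C\,[F(p_-)+g_u].\label{mainU}
\end{align}
\end{widetext}
Throughout, $c$ and $C$ are positive constants that may change from line to line and depend only on $\epsilon$ and $\delta/\ell$. In particular they do not depend on temperature or on the contrast between domains. We will use the elementary inequalities
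\begin{equation}
M[y+z]\le y+M[z],\qquad M[F(p)]\ge pF(p).
\label{Mprop}
\end{equation}
For $\tau=\infty$ they show that $D/\kappa$ and $u/\gamma$ are of order $F(p_c)$, while $1/\eta$ is of order $F(1-p_c)$, up to the shift $\epsilon$.

To prove these bounds, we first show that a percolating set cannot escape deformation. If $S$ is a set of domains of density $p_+$, with indicator function $1_S$, then all trial fields obey
\begin{equation}
\langle 1_S|e(\mathbf v)|^2\rangle\ge c,\qquad \langle 1_S|\nabla\psi|^2\rangle\ge c .
\label{rigid}
\end{equation}
The difficulty in the first inequality is that domains can rotate at no cost. The physical reason it holds is that face contacts resist bending, as in Ref.~\cite{kantor}.

We label the domains by their centers. Let $\pi(i)$ be the domain of the infinite cluster of $S$ closest to $i$, with ties broken lexicographically, and let $\mathbf a=(1,1,0)$. Let $\rho_i\ge2$ be the smallest radius such that a path of $S$ within distance $\rho_i$ of $i$ joins $\pi(i)$ to $\pi(i+\mathbf a)$. By (P2), all moments of $\rho_i$ are finite.

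Let $h_i$ be the $L^2$ norm of $e(\mathbf v)$ on domain $i$ if $i\in S$, and zero otherwise, so that $\langle h_i^2\rangle=\langle1_S|e(\mathbf v)|^2\rangle$. Let $\mathbf r_i(\mathbf x)$ be the rigid motion closest to $\mathbf v$ in $L^2$ on domain $i$. For adjacent $i,j\in S$, Korn's inequality on their union provides a single rigid motion within $C(h_i+h_j)$ of $\mathbf v$. This motion is at least as close to $\mathbf r_i$ on $i$ and to $\mathbf r_j$ on $j$. Since rigid motions are affine, it follows that for all $\mathbf x$
\begin{equation}
|\mathbf r_i(\mathbf x)-\mathbf r_j(\mathbf x)|\le C(1+|\mathbf x-i|)(h_i+h_j).
\label{korn}
\end{equation}

We now set $\mathbf V(i)=\mathbf r_{\pi(i)}(i)$. Any rigid motion $\mathbf r$ satisfies $\mathbf a\cdot[\mathbf r(\mathbf a)-\mathbf r(0)]=0$, and this removes the rotations:
\begin{equation}
\mathbf a\cdot[\mathbf V(\mathbf a)-\mathbf V(0)]=\mathbf a\cdot[\mathbf r_{\pi(\mathbf a)}(\mathbf a)-\mathbf r_{\pi(0)}(\mathbf a)].
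\end{equation}
Summing Eq.~(\ref{korn}) along a self-avoiding path from $\pi(0)$ to $\pi(\mathbf a)$ bounds the right side by $C\rho_0\sum_{|i|\le\rho_0}h_i$. The left side has mean $\mathbf a\cdot\Gamma\mathbf a=\sqrt2$, because $\mathbf V(i)-\Gamma i$ is stationary. The Cauchy-Schwarz inequality then yields
\begin{equation}
\sqrt2\le C\langle h_0^2\rangle^{1/2}\sum_i\big\langle\rho_0^2\,1_{\rho_0\ge|i|}\big\rangle^{1/2}.
\end{equation}
The sum converges because $\rho_0$ has all moments. The same estimate, with $h_i$ replaced by the norm of $\mathbf v-\Gamma\mathbf x$, shows that the mean of $\mathbf V(0)$ exists. This proves the first inequality in Eq.~(\ref{rigid}). The second follows in the same way, with constants in place of rigid motions and Poincar\'e's inequality in place of Korn's.

We then show that a set that does not percolate can be bypassed. If $S$ has density $q\le p_-$, there are trial fields, depending only on $S$, such that $\nabla\psi$, $e(\mathbf v)$ and $\sigma$ vanish on $S$ and
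\begin{multline}
\langle(\psi-x)^2\rangle+\langle|\nabla\psi-\hat x|^2\rangle\\
+\langle|e(\mathbf v)-\Gamma|^2\rangle+\langle|\sigma-\Gamma|^2\rangle\le Cq .
\label{bypass}
\end{multline}
A related use of cluster sizes for rigid suspensions is found in Ref.~\cite{duerinckx}.

Every cluster $K$ of $S$ is finite. Let $d_K$ be its diameter and $\mathbf y$ the position relative to its center of mass. Let $\chi_K$ be a smoothed indicator, equal to 1 near $K$ and to 0 beyond a distance $\delta/3$, with first and second derivatives bounded by $C$. The supports of different $\chi_K$ are disjoint. We take
\begin{align}
\psi&=x-\sum_K\chi_K\,\hat x\cdot\mathbf y,\\
\mathbf v&=\Gamma\mathbf x-\sum_K\nabla\times(\chi_K\mathbf A),\\
\sigma_{ij}&=\Gamma_{ij}-\sum_K\varepsilon_{ikl}\varepsilon_{jmn}\partial_k\partial_m(\chi_KB_{ln}),
\end{align}
where subscripts on tensors are Cartesian, $\mathbf A=-\frac13\mathbf y\times\Gamma\mathbf y$, and $B_{ln}=\frac16\varepsilon_{lab}\varepsilon_{ncd}y_ay_c\Gamma_{bd}$.

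By construction $\mathbf v$ and $\sigma$ are divergence free and $\sigma$ is symmetric. Differentiation gives $\nabla\times\mathbf A=\Gamma\mathbf y$ and $\varepsilon_{ikl}\varepsilon_{jmn}\partial_k\partial_mB_{ln}=\Gamma_{ij}$, so $\nabla\psi$, $e(\mathbf v)$ and $\sigma$ vanish on $K$. Each difference in Eq.~(\ref{bypass}) is at most $Cd_K^2$ on the support of $\chi_K$, whose volume is at most $C$ per domain of $K$. The left side of Eq.~(\ref{bypass}) is thus at most $Cq$ times the mean of $d_K^4$ for the cluster of a given domain of $S$. This mean increases with $q$ and is finite at $p_-$ by (P1), which proves the claim.

We can now bound $D$ from above. Let $\theta=F(p_-)+g_D$, and let $S$ consist of the domains with $f>\theta$. Its density satisfies $q\le p_-$ and $q\theta\le M[\theta]$. We insert the bypassing field $\psi$ into Eq.~(\ref{varD}). Given $S$, this field is fixed, and a domain outside $S$ has mean fluidity at most $M[\theta]/(1-q)\le2M[\theta]$. The seams have $F(1/2)\le\theta$, because $q<1/2$, and hence $F(1/2)\le2M[\theta]$. Therefore
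\begin{equation}
D/\kappa\le 2M[\theta]\langle|\nabla\psi|^2\rangle+Cg_Dq\le CM[\theta].
\label{upD}
\end{equation}

For the lower bound, Eq.~(\ref{rigid}) with $S=\{U_i\le p_+\}$ gives $D/\kappa\ge cF(p_+)$. Moreover, if $\bar\psi$ is the mean of $\psi$ on a domain, Poincar\'e's inequality there gives
\begin{equation}
c\le\|x-\bar\psi\|\le\|\psi-x\|+C\|\nabla\psi\| .
\end{equation}
Each domain thus contributes at least $c\min(f,g_D)$ to Eq.~(\ref{varD}), so $D/\kappa\ge cM[g_D]$. By Eq.~(\ref{Mprop}), these two lower bounds complete Eq.~(\ref{mainD}).

We turn to the viscosity. Let now $\theta=F(1-p_+)+g_\eta$, and let $q$ be the density of domains with $f>\theta$. If $q\le p_-$, we repeat the argument for Eq.~(\ref{upD}) with the bypassing stress in Eq.~(\ref{varS}), and find $1/\eta\le CM[\theta]$. If $q>p_-$, we use the slow set $S=\{U_i\ge1-p_+\}$, on which $f+g_\eta\le\theta$. Equations (\ref{varV}) and (\ref{rigid}) give $1/\eta\le C\theta$, and in this case $\theta\le M[\theta]/p_-$. The upper bound in Eq.~(\ref{mainE}) thus holds in both cases.

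Conversely, Eq.~(\ref{varS}) shows that $\eta$ is largest at $g_\eta=0$. There we insert into Eq.~(\ref{varV}) the flow that bypasses $S=\{U_i>1-p_-\}$. Outside $S$ we have $f\ge F(1-p_-)$, so $1/\eta\ge cF(1-p_-)$. In addition, $|\sigma'|^2+|\sigma'-\Gamma|^2\ge1/2$ at every point, so Eq.~(\ref{varS}) gives $1/\eta\ge cM[g_\eta]$. By Eq.~(\ref{Mprop}), this completes Eq.~(\ref{mainE}).

It remains to bound the growth velocity. On $S=\{U_i\le p_+\}$ the front speed is at least $u_0=\gamma F(p_+)$. We follow one point of the crystal through a pattern that lasts a time $t$. With a probability $b\ge c$, the point starts in the central cube of edge $1/4$ of a domain of the infinite cluster, which we label 0. It can then advance straight along $x$ by $\min(u_0t,1/8)$.

It can also follow the paths joining $\pi(0),\pi(\mathbf a),\dots,\pi(n\mathbf a)$. Their total length is at most $C\sum_{k<n}\rho_{k\mathbf a}^3$, which has mean at most $Cn$. By Markov's inequality there are constants $C'$ and $n_0$ such that, for $n\ge n_0$, the length is below $C'n$ and $\rho_{n\mathbf a}\le n/4$, except with probability $b/2$. The point then advances by at least $n/2$ with probability at least $b/2$.

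We use the first route for small $u_0t$ and the second for large $u_0t$, and leave the point at rest when the route is not available. The mean advance is then at least $cu_0t$ for every $t$. Adding the successive patterns gives $u\ge cu_0$.

For the upper bound we take $S=\{U_i<p_-\}$, outside which the speed is at most $u_1=\gamma F(p_-)$. A curve traveled in a time $t$ within one pattern can be cut into at most $1+2u_1t/\delta$ pieces, each with a length of at most $\delta/2$ outside $S$. A piece meets at most one cluster of $S$, and its ends are within $\delta/2$ of that cluster or of each other. The cubes containing the ends of the curve are therefore joined by a lattice path with at most $r=6(1+2u_1t/\delta)$ sites outside $S$.

We now use the sprinkling argument of Ref.~\cite{accfr}. If each remaining site is added to $S$ independently with probability $\epsilon/2$, such a path is completed with probability at least $(\epsilon/2)^r$. The new density is still below $p_c-\epsilon/2$. By (P1), the probability that cube $j$ can be reached from cube $i$ is thus at most
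\begin{equation}
\exp\left[C(1+u_1t)-c_1|i-j|\right],
\label{reach}
\end{equation}
with $c_1>0$ depending only on $\epsilon$. The same holds for the cubes of a fixed reference grid, each of which overlaps at most eight cubes of the pattern.

Suppose that $k$ renewals occur at given times before $t$. The patterns are independent, so we may multiply the bounds (\ref{reach}) and sum over the cubes occupied at the renewals and at the end. This gives
\begin{equation}
\langle e^{c_1Z(t)/2}\rangle\le e^{C(k+1+u_1t)}.
\end{equation}
Jensen's inequality and $\langle k\rangle=t/\tau$ yield $u\le C(u_1+1/\tau)$. The proof of Eqs.~(\ref{mainD})--(\ref{mainU}) is complete.

The size of the breakdown follows at once. Suppose that the pattern lasts at least the Maxwell time of the slow network, i.e., $g_\eta\le F(1-p_+)$. Then
\begin{equation}
c\,\frac{F(p_+)}{F(1-p_+)}\le X\le C\,\frac{F(p_-)+g_D}{F(1-p_-)},
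\label{Xb}
\end{equation}
and the same bounds hold for $u\eta/\gamma$, with $g_u$ in place of $g_D$. Because $p_c<1/2$, the left side can be arbitrarily large. Atoms and crystal fronts travel through the fast network while the slow network carries the stress.

Equation (\ref{naive}) cannot establish such a result. The affine trial fields give $D\le\kappa\langle f\rangle$ and $\eta\le\langle1/f\rangle$, so that estimate bounds $X$ only from above. As an example, take $\tau=\infty$ and make 1\% of the domains of a uniform liquid arbitrarily fast and 1\% arbitrarily slow. The right side of Eq.~(\ref{naive}) diverges, whereas Eq.~(\ref{Xb}) keeps $X$ bounded.

We next consider activated dynamics, $F(p)\propto e^{-E(p)/k_BT}$, where the barrier quantile $E(p)$ is positive, continuous and strictly increasing. Let $\tau\propto e^{E_\tau/k_BT}$, and let all prefactors vary at most as powers of $T$. If $y$ has activation energy $E_y$, Laplace's method shows that $M[y]$ has activation energy $\max\{E(0),E_y\}$. Taking $T\to0$ and then $\epsilon\to0$ removes the constants from the bounds, and leaves the exact activation energies
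\begin{align}
E_D&=\max\{E(0),\min[E(p_c),E_\tau]\},\\
E_\eta&=\max\{E(0),\min[E(1-p_c),E_\tau]\}.
\end{align}
The exponent $\xi=E_D/E_\eta$ is therefore smaller than one if and only if $E_\tau>E(p_c)$. In that case
\begin{equation}
\xi=\frac{E(p_c)}{\min[E(1-p_c),E_\tau]},
\label{xi}
\end{equation}
and Eq.~(\ref{mainU}) gives $u/\gamma$ the activation energy $E(p_c)$ as well. Whenever the SER is fractional, crystal growth thus follows $D$ and not $1/\eta$. For long-lived domains with uniformly distributed barriers, $E_\eta-E_D$ is a fraction $1-2p_c=0.38$ of the width of the distribution. Equation (\ref{naive}) would give the full width.

The bounds also offer a reading of a distinctive feature of GeTe, namely that $D$ passes through $T^*$ with an unchanged activation energy \cite{sosso}. Take $\tau=\infty$ and two kinds of domains, with fluidities $f_1\gg f_2$ and a slow fraction $\phi$ that grows on cooling. For fixed $\phi<p_c$, the three quantities $D/\kappa$, $u/\gamma$ and $1/\eta$ are all of order $f_1$. For fixed $p_c<\phi<1-p_c$ we find instead, up to factors independent of $f_1/f_2$,
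\begin{equation}
D\sim\kappa f_1,\qquad u\sim\gamma f_1,\qquad \eta\sim1/f_2 .
\end{equation}
In this window diffusion and growth retain the rate of the hot liquid, however viscous the slow domains become. They drop to the slow rate only for $\phi>1-p_c$. This suggests that $T^*$ marks the percolation of the slow domains, an identification that we have not tested on GeTe.

Finally, the constants can be made explicit in a different geometry, made of frozen spheres of widely separated sizes \cite{milton}. One repeatedly replaces a small volume fraction $dw$ by spheres much larger than all earlier ones, with fluidities drawn from $F$. The dilute laws for conducting spheres and for viscous drops without surface tension give
\begin{equation}
\frac{d\ln D}{dw}=3\Big\langle\frac{\kappa f-D}{\kappa f+2D}\Big\rangle,\quad
\frac{d\ln\eta}{dw}=5\Big\langle\frac{1-f\eta}{2+3f\eta}\Big\rangle .
\end{equation}
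Each right side is strictly decreasing and has one zero, to which the solution converges. These zeros are the known self-consistent values \cite{emt}. They can be written as $\langle y/(f+y)\rangle=2/3$ at $y=2D/\kappa$, and $\langle y/(f+y)\rangle=2/5$ at $y=2/(3\eta)$.

The unknown distribution can now be eliminated. If each sphere relaxes at a rate $\lambda f$, the normalized relaxation function is $\Phi(t)=\langle e^{-\lambda ft}\rangle$. Its Laplace transform obeys $s\hat\Phi(s)=\langle y/(f+y)\rangle$ at $y=s/\lambda$. Hence
\begin{equation}
X=\frac{s_1}{3s_2},\qquad s_1\hat\Phi(s_1)=\frac23,\qquad s_2\hat\Phi(s_2)=\frac25 .
\label{closed}
\end{equation}
This formula requires neither a stress correlation function nor an adjustable parameter. It also fixes the sign of the effect. With $z=y/(f+y)$, tripling $y$ maps $z$ to the concave function $3z/(1+2z)$. If $\langle z\rangle=2/5$, Jensen's inequality bounds the mean of this function by $2/3$. Thus $s_1\ge3s_2$ and $X\ge1$, with equality only for a uniform liquid.

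\section{Conclusions}

For a liquid of independent domains that obey the SER, we have determined $D$ and $\eta$ for every distribution and lifetime, up to constant factors and an arbitrarily small shift of percentile. For long-lived domains the violation is the ratio of the local viscosities at the two percolation thresholds, and the crystal growth velocity is enhanced by the same ratio. The connection between the breakdown and fast growth, proposed in Ref.~\cite{sosso}, is thus a theorem in this model, and the fractional exponent is given by Eq.~(\ref{xi}).

Fragility alone does not decide the matter. A uniform liquid has $X=1$ however steep its viscosity, while Eq.~(\ref{xi}) gives $\xi<1$ with an asymptotically Arrhenius viscosity. What counts is the spread of local mobilities between the two thresholds, and its persistence.

These results concern the model, and we report no new simulation or measurement of GeTe. The constants $c$ and $C$ are not evaluated, and the percentiles 31 and 69 belong to the cubic arrangement. Correlations between domains, facilitation, nucleation and latent heat are left out. Equation (\ref{xi}) is a low temperature limit, and Eq.~(\ref{closed}) assumes a frozen pattern. The latter is a strong condition: for $G=3$ GPa, $\ell=1$ nm, $R=2$ \AA\ and $T=500$ K, the ratio $g_D/g_\eta$ is of order $10^3$. At moderate supercooling the lifetime should therefore be kept in Eq.~(\ref{mainD}).

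The picture can be tested on mobility maps of the kind already computed for GeTe and GST \cite{sosso14,marcorini}. Where the breakdown is strong, $D$ and $u$ should follow the mobility at which the fast regions first span the cell. The viscosity should follow the relaxation time at which the slow regions do so, or their lifetime if that is shorter.

\begin{thebibliography}{99}

\bibitem{wuttig} M. Wuttig and N. Yamada, Nat. Mater. {\bf 6}, 824 (2007).

\bibitem{sosso} G. C. Sosso, J. Behler, and M. Bernasconi, Phys. Status Solidi B {\bf 249}, 1880 (2012); arXiv:1207.7269.

\bibitem{orava} J. Orava, A. L. Greer, B. Gholipour, D. W. Hewak, and C. E. Smith, Nat. Mater. {\bf 11}, 279 (2012).

\bibitem{wei} S. Wei, Z. Evenson, M. Stolpe, P. Lucas, and C. A. Angell, Sci. Adv. {\bf 4}, eaat8632 (2018).

\bibitem{sosso14} G. C. Sosso, J. Colombo, J. Behler, E. Del Gado, and M. Bernasconi, J. Phys. Chem. B {\bf 118}, 13621 (2014).

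\bibitem{marcorini} S. Marcorini, R. Pomodoro, O. Abou El Kheir, and M. Bernasconi, J. Chem. Phys. {\bf 163}, 154501 (2025); arXiv:2506.13668.

\bibitem{tarjus} G. Tarjus and D. Kivelson, J. Chem. Phys. {\bf 103}, 3071 (1995).

\bibitem{wolynes} X. Xia and P. G. Wolynes, J. Phys. Chem. B {\bf 105}, 6570 (2001); M. Brown and P. Wolynes, arXiv:2611.08667. On the decoupling of growth from viscosity, see also M. D. Ediger, P. Harrowell, and L. Yu, J. Chem. Phys. {\bf 128}, 034709 (2008).

\bibitem{zwanzig} R. Zwanzig, Chem. Phys. Lett. {\bf 164}, 639 (1989); M. T. Cicerone, P. A. Wagner, and M. D. Ediger, J. Phys. Chem. B {\bf 101}, 8727 (1997).

\bibitem{novikov} V. N. Novikov {\sl et al.}, Europhys. Lett. {\bf 35}, 289 (1996); D. Long and F. Lequeux, Eur. Phys. J. E {\bf 4}, 371 (2001).

\bibitem{dyre} J. C. Dyre, J. Phys. Chem. Lett. {\bf 15}, 1603 (2024); L. Gao, H.-B. Yu, T. B. Schr{\o}der, and J. C. Dyre, Nat. Phys. {\bf 21}, 471 (2025).

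\bibitem{ahl} V. Ambegaokar, B. I. Halperin, and J. S. Langer, Phys. Rev. B {\bf 4}, 2612 (1971); S. M. Kozlov, Russ. Math. Surv. {\bf 44}(2), 91 (1989); K. M. Golden and S. M. Kozlov, in {\it Homogenization} (World Scientific, Singapore, 1999).

\bibitem{kesten} H. Kesten, {\it Aspects of first passage percolation}, in Lecture Notes in Mathematics, Vol. 1180 (Springer, Berlin, 1986).

\bibitem{druger} S. D. Druger, M. A. Ratner, and A. Nitzan, Phys. Rev. B {\bf 31}, 3939 (1985).

\bibitem{jko} V. V. Jikov, S. M. Kozlov, and O. A. Oleinik, {\it Homogenization of Differential Operators and Integral Functionals} (Springer, Berlin, 1994); G. W. Milton, {\it The Theory of Composites} (Cambridge University Press, Cambridge, 2002).

\bibitem{campanino} M. Campanino and L. Russo, Ann. Probab. {\bf 13}, 478 (1985).

\bibitem{wang} J. Wang, Z. Zhou, W. Zhang, T. M. Garoni, and Y. Deng, Phys. Rev. E {\bf 87}, 052107 (2013).

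\bibitem{sharp} M. V. Menshikov, Sov. Math. Dokl. {\bf 33}, 856 (1986); M. Aizenman and D. J. Barsky, Commun. Math. Phys. {\bf 108}, 489 (1987).

\bibitem{gm} G. R. Grimmett and J. M. Marstrand, Proc. R. Soc. London A {\bf 430}, 439 (1990); M. D. Penrose and A. Pisztora, Adv. Appl. Probab. {\bf 28}, 29 (1996). A textbook account of the bond case is G. Grimmett, {\it Percolation}, 2nd ed. (Springer, Berlin, 1999), Sec. 7.4.

\bibitem{kantor} Y. Kantor and I. Webman, Phys. Rev. Lett. {\bf 52}, 1891 (1984).

\bibitem{duerinckx} M. Duerinckx and A. Gloria, Arch. Ration. Mech. Anal. {\bf 247}, 26 (2023).

\bibitem{accfr} M. Aizenman, J. T. Chayes, L. Chayes, J. Fr\"ohlich, and L. Russo, Commun. Math. Phys. {\bf 92}, 19 (1983).

\bibitem{milton} G. W. Milton, Commun. Math. Phys. {\bf 99}, 463 (1985); A. N. Norris, Mech. Mater. {\bf 4}, 1 (1985); M. Avellaneda, Commun. Pure Appl. Math. {\bf 40}, 527 (1987).

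\bibitem{emt} D. A. G. Bruggeman, Ann. Phys. (Leipzig) {\bf 416}, 636 (1935); R. Hill, J. Mech. Phys. Solids {\bf 13}, 213 (1965); B. Budiansky, {\it ibid.} {\bf 13}, 223 (1965).

\end{thebibliography}

\end{document}
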